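# Packing unit hyperdisks: a short proof via minimum spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alt, Cabello, Cheong, Park and Seiferth gave constant-factor approximations for packing $d$-dimensional unit balls by translation into a minimum-volume axis-parallel box, arbitrary box, or convex body in $\mathbb R^{d+1}$. They also showed that the worst-case volume for $n$ balls is $\Theta(n^{(d-1)/d})$. We derive all of these results from three short, elementary lemmas that compare the volume directly with a minimum spanning tree of the normals. All three approximation factors improve in every dimension. For convex containers, the factor drops from $d^{\Theta(d)}$ to $O(d^{3/2})$.

## 1. Introduction

Let $d\ge1$ and $m=d+1$. Let $B$ be the open unit ball of $\mathbb R^m$, and let $\omega_d$ be the volume of the $d$-dimensional unit ball. The *disk* with unit normal $u$ is $D_u=B\cap u^\perp$.

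The input consists of pairwise non-parallel unit vectors $u_1,\dots,u_n$, and we write $D_i=D_{u_i}$. We ignore the trivial case $n=1$. A *packing* in a convex body $K$ is a choice of centres $c_i$ such that the sets $c_i+D_i$ are pairwise disjoint and contained in $K$. The disks are relatively open, so touching is allowed, as in [1]. Running times count arithmetic operations, comparisons and square roots on real numbers.

### Previous results

Extending the three-dimensional work [2], Alt, Cabello, Cheong, Park and Seiferth [1] gave polynomial-time algorithms for minimizing $\operatorname{vol}K$, with the following approximation factors.

| Container | Factor in [1] | [1], $d=2$ | This paper, $d=2$ |
|---|---|---|---|
| axis-parallel box | $4(3d+3)^{d+1}$ | $2916$ | $380$ |
| arbitrary box | $4(3d+3)^{2d+2}$ | $\approx 2\cdot10^6$ | $380$ |
| convex body | $36\cdot9^d(d+1)^{(7d+7)/2}$ | $\approx 3\cdot10^8$ | $299$ |

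They also proved the worst-case bound $\Theta(n^{(d-1)/d})$. To my knowledge, theirs is the only previous proof of these results in this generality. The online algorithm of [3] builds on their reduction. Aamand, Abrahamsen and Bartlmae [4] treat general convex polyhedra in $\mathbb R^3$ using Kakeya estimates, with a ratio that grows with $n$.

### Results

Put
$$\beta=m\,(1+1/d)^d,\qquad \alpha=17\beta^{3/2}.$$
Then $2m\le\beta<em$, and so $\alpha<77(d+1)^{3/2}$.

**Theorem A.** In time polynomial in $n$ and $d$, one can compute a packing in

1. a convex body whose volume is at most $\alpha$ times the optimum over convex bodies;
2. a box whose volume is at most $\alpha\,2^d/\omega_d$ times the optimum over boxes;
3. an axis-parallel box whose volume is at most $\alpha\,2^d/\omega_d$ times the optimum over axis-parallel boxes.

**Theorem B.** Fix $d$. Any $n$ disks can be packed in an axis-parallel box of volume $O(n^{(d-1)/d})$. For some $n$ disks, every convex container has volume $\Omega(n^{(d-1)/d})$. In particular, for $d\ge2$, no convex body admits a packing of all unit disks.

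Each factor in Theorem A is smaller than $4(3d+3)^{d+1}$, the smallest factor in [1]. For $d=1$ the comparison is $136<144$. For $d\ge2$, the inscribed cube shows $2^d/\omega_d\le d^{d/2}$, so our factors are below $77(d+1)^{d+1}$, while $4\cdot3^{d+1}\ge108$.

### What is new

The proof in [1] has the following steps.

- It shows that the touching distance of two disks along a line is a metric, and bounds it through a three-case analysis of contacts.
- It partitions the disks by coordinate direction, converts an optimal packing into stacks using a grid of lines, and applies Christofides' algorithm.
- It passes to arbitrary boxes by a repacking lemma and a separate analysis of thin boxes.
- It passes to convex bodies by John's ellipsoid theorem.

None of these steps is needed here. We prove one lower bound, valid for every convex container, and give one construction, which serves all three problems. The tools are a separating hyperplane, Fubini's theorem and a minimum spanning tree.

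Several ideas are borrowed. Shrinking the disks, stacking them in the order of a short path, and cutting the stack into pieces come from [1]. Lemma 1 restates the sine bound of [1], with a much shorter proof. Spanning-tree clusters and thickened pieces are used in [4]. There each scale is bounded separately, and summing over scales costs a logarithm. We instead add the volumes of disjoint shells across all scales, in the spirit of the moat packings of Jünger and Pulleyblank [5].

Although we do not use the metric theorem of [1], the appendix gives a short proof of it too.

## 2. Two disks

For unit vectors $u,v$, let
$$\rho(u,v)=\sqrt{1-\langle u,v\rangle^2}$$
be the sine of the angle between them. It equals $\|uu^{\mathsf T}-vv^{\mathsf T}\|/\sqrt2$ in the Frobenius norm, so it satisfies the triangle inequality. Write $\rho_{ij}=\rho(u_i,u_j)$. **Let $T$ be the weight of a minimum spanning tree of the complete graph on $\{1,\dots,n\}$ with weights $\rho_{ij}$.**

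The projection of a unit vector $w$ onto $u^\perp$ has length $\rho(u,w)$. Hence
$$|\langle x,w\rangle|\le |x|\,\rho(u,w)\ \text{ for }x\in D_u,\qquad \sup_{x\in D_u}\langle x,w\rangle=\rho(u,w). \tag{1}$$

**Lemma 1.** The Minkowski sum $D_u+D_v$ contains the ball $\rho(u,v)B$.

*Proof.* If $x$ lies outside the convex set $D_u+D_v$, separation gives a unit vector $w$ with
$$|x|\ge\langle x,w\rangle\ge\sup_{y\in D_u+D_v}\langle y,w\rangle=\rho(u,w)+\rho(v,w)\ge\rho(u,v).\qquad\square$$

## 3. The lower bound

**Lemma 2.** If the disks can be packed in a convex body $K$, then $\omega_dT\le2\beta\operatorname{vol}K$.

*Proof.* We shrink the packed disks, thicken them step by step, and compare the volume gained with that of $K$. Let $t_1\le\dots\le t_{n-1}$ be the edge weights of a minimum spanning tree, and put $t_0=0$. Fix $\varepsilon\in(0,1)$.

*Shrinking.* Let $A_i=c_i+(1-\varepsilon)D_i$. This set has $d$-volume $a=(1-\varepsilon)^d\omega_d$. If $p\in A_i$ and $q\in A_j$ with $i\ne j$, then $p+\varepsilon D_i$ and $q+\varepsilon D_j$ lie in different packed disks, so they are disjoint. Since $D_j=-D_j$, this means $q-p\notin\varepsilon(D_i+D_j)$. By Lemma 1,
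$$\operatorname{dist}(A_i,A_j)\ge\varepsilon\rho_{ij}. \tag{2}$$

*Thickening.* If a bounded measurable set $X$ contains some $A_i$, then for $r\ge0$,
$$\operatorname{vol}(X+rB)\ge\operatorname{vol}X+2ra. \tag{3}$$
Indeed, consider a line that meets $A_i$ perpendicularly. On this line, $X+rB$ contains an interval of length $r$ beyond the supremum of $X$, and another beyond its infimum. Integrating over these lines gives (3).

Put $r_k=\varepsilon t_k/2$ and $U_k=\bigcup_i(A_i+r_kB)$. Fix $k$ with $1\le k\le n-1$, and delete the $n-k$ heaviest edges of the tree. This leaves $n-k+1$ components, which we call *clusters*. We have
$$\rho_{ij}\ge t_k\quad\text{whenever $i$ and $j$ lie in different clusters.} \tag{4}$$
Otherwise the edge $ij$ could replace a deleted edge on the tree path from $i$ to $j$, giving a lighter tree.

By (2) and (4), the sets $\bigcup_{i\in C}(A_i+r_kB)$, one for each cluster $C$, are pairwise disjoint. Apply (3) to each set $X=\bigcup_{i\in C}(A_i+r_{k-1}B)$, with $r=r_k-r_{k-1}$. This gives
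$$\operatorname{vol}U_k-\operatorname{vol}U_{k-1}\ge(n-k+1)\,\varepsilon a\,(t_k-t_{k-1}).$$
Since $\sum_{k=1}^{n-1}(n-k)(t_k-t_{k-1})=\sum_{k=1}^{n-1}t_k=T$, summing over $k$ yields
$$\operatorname{vol}U_{n-1}\ge\varepsilon aT.$$

*Comparing with $K$.* Let $ij$ be the heaviest tree edge. By convexity, $K$ contains $\frac12(c_i+D_i)+\frac12(c_j+D_j)$. By Lemma 1, it therefore contains a ball of radius $t_{n-1}/2$. Take the centre of this ball as the origin. Then $r_{n-1}B\subseteq\varepsilon K$, so
$$U_{n-1}\subseteq K+\varepsilon K=(1+\varepsilon)K.$$
It follows that
$$\operatorname{vol}K\ge\frac{\varepsilon(1-\varepsilon)^d}{(1+\varepsilon)^{d+1}}\,\omega_dT.$$
For $\varepsilon=1/(2d+1)$, the fraction equals $(2d)^d/(2d+2)^{d+1}=1/(2\beta)$. $\square$

## 4. The packing

A *cylinder* is the orthogonal product of a $d$-dimensional ball and a segment. Its *axis* is the direction of the segment.

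**Lemma 3.** Let $z$ be any unit vector, and put $H=\max_i\rho(u_i,z)$. In polynomial time, the disks can be packed in a cylinder with axis $z$, radius $R=\sqrt{1+1/d}$, and height at most $8\sqrt m\,T+2H$.

*Proof.* Number the disks in depth-first order of a minimum spanning tree, and put
$$\ell_i=\sum_{j<i}\rho_{j,j+1},\qquad L=\ell_n.$$
The depth-first walk uses each edge twice, so the triangle inequality gives $L\le2T$. It also gives $\rho_{ij}\le|\ell_i-\ell_j|$ for all $i,j$.

Partition $[0,L]$ into $N=\lceil\sqrt{3d}\,L\rceil$ intervals of length $h=L/N\le1/\sqrt{3d}$. Group the disks according to the interval containing $\ell_i$.

Consider a nonempty group. Let $\mu$ be the midpoint of its interval, and let $w$ be any one of its normals. Every disk $D_i$ of the group satisfies $\rho(u_i,w)\le h$, and hence $|\langle u_i,w\rangle|\ge\sqrt{2/3}>1/2$. Give this disk the centre
$$c_i=2(\ell_i-\mu)\,w,\qquad\text{so that }|c_i|\le h.$$

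*The disks of the group are disjoint.* For $i\ne j$ in the group,
$$|\langle c_i-c_j,u_j\rangle|>|\ell_i-\ell_j|\ge\rho_{ij}.$$
By (1), $c_i+D_i$ misses the entire hyperplane containing $c_j+D_j$.

*The group fits in a short cylinder.* For $x\in D_i$, (1) gives $|\langle c_i,x\rangle|\le h^2$. Since $|x|<1$ and $H>0$, it also gives $|\langle x,z\rangle|<H$. Therefore
$$|c_i+x|^2\le1+3h^2\le R^2,\qquad|\langle c_i+x,z\rangle|<h+H.$$
So the group lies in a cylinder with axis $z$, radius $R$ and height $2(h+H)$, and it avoids the two end faces.

Stack these cylinders along $z$. We have $N\le\sqrt{3d}\,L+1$ and $H\le1$. Also $1+\sqrt{3d}\le2\sqrt m$, by Cauchy–Schwarz. The total height is thus at most
$$2N(h+H)\le2L\,(1+\sqrt{3d})+2H\le8\sqrt m\,T+2H.$$
Computing the weights, the tree and the centres takes $O(dn^2)$ operations. $\square$

## 5. Proofs of the theorems

**Proof of Theorem A.** In cases 1 and 2, take $z=u_1$. In case 3, take a coordinate vector $z$ with $|\langle u_1,z\rangle|\ge1/\sqrt m$. Let $Z$ be the cylinder of Lemma 3. In case 1, output $Z$. Otherwise, output the box obtained by replacing the base of $Z$ with a circumscribed $d$-cube, chosen axis-parallel in case 3. This multiplies the volume by $2^d/\omega_d$.

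Let $K$ be any container of the required kind that admits a packing. It suffices to show $\operatorname{vol}Z\le\alpha\operatorname{vol}K$. By (1), $K$ has width at least $2H$ in direction $z$. We claim that
$$\omega_dH\le m\operatorname{vol}K. \tag{5}$$

In cases 1 and 2, $K$ contains a translate of $D_1$ and a point at distance at least $H$ from its hyperplane. The cone they span has volume at least $\omega_dH/m$. In case 3, the base of the box $K$ contains the projection along $z$ of a translate of $D_1$. This projection has $d$-volume $\omega_d|\langle u_1,z\rangle|$, so $\operatorname{vol}K\ge2H\omega_d/\sqrt m$. This proves (5).

Since $R^d=\sqrt{\beta/m}$, Lemmas 2 and 3 together with (5) give
$$\operatorname{vol}Z\le\sqrt{\beta/m}\,\bigl(8\sqrt m\,\omega_dT+2\omega_dH\bigr)\le\bigl(16\beta^{3/2}+2\sqrt{\beta m}\bigr)\operatorname{vol}K\le\alpha\operatorname{vol}K.$$
The last step uses $2\sqrt m\le\beta$. $\square$

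**Proof of Theorem B.** By Lemma 2, every convex container has volume $\Omega(T)$. By Lemma 3, some axis-parallel box of volume $O(T+1)$ suffices. It remains to show that the largest possible $T$ is $\Theta(n^{1-1/d})$, which is a standard estimate.

For $0<r\le1$, the $\rho$-ball $\{v\in\mathbb S^d:\rho(u,v)<r\}$ consists of two opposite spherical caps and has measure $\Theta(r^d)$.

For a suitable $r=\Theta(n^{-1/d})$, fewer than $n$ such balls cannot cover the sphere. We can therefore greedily choose $n$ normals at pairwise $\rho$-distance at least $r$. For these, $T\ge(n-1)r=\Omega(n^{1-1/d})$.

Conversely, take any input and choose one normal from each cluster in (4). The $\rho$-balls of radius $t_k/2$ around these $n-k+1$ normals are disjoint, so $t_k=O((n-k+1)^{-1/d})$. For $d\ge2$, summing over $k$ gives $T=O(n^{1-1/d})$. For $d=1$, visiting the normal lines in angular order gives $T\le\pi$. $\square$

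## Appendix: the touching distance is a metric

Fix a unit vector $s$. The touching distance $d_s(u,v)$ of [1] is the largest $t$ for which the closed disks $\overline D_u$ and $\overline D_v+ts$ meet. Equivalently,
$$d_s(u,v)=\max\{|a-b| : p\perp s,\ \ p+as\in\overline D_u,\ \ p+bs\in\overline D_v\}.$$

**Proposition** ([1]). The function $d_s$ is a metric on the unit vectors not orthogonal to $s$, taken up to sign.

*Proof.* Symmetry and $d_s(u,u)=0$ are clear. Lemma 1 gives $d_s\ge\rho$, so non-parallel normals have positive distance.

For the triangle inequality, let $p+as\in\overline D_u$ and $p+cs\in\overline D_w$ attain $d_s(u,w)=|a-c|$. Put $M=\max(|a|,|c|)$, so that $|p|^2+M^2\le1$. Given a third normal $v$, choose $b$ with $p+bs\perp v$.

If $|b|\le M$, then $p+bs\in\overline D_v$, and
$$d_s(u,v)+d_s(v,w)\ge|a-b|+|b-c|\ge|a-c|.$$

Otherwise, multiply all three points by $\lambda=M/|b|<1$. Each now lies in its own closed disk, so
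$$d_s(u,v)+d_s(v,w)\ge\lambda\,|2b-a-c|\ge2M-|a+c|=|a-c|.\qquad\square$$
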